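\documentclass[oneside]{amsart}
\usepackage{amssymb,amscd}
\newcommand{\colim}{\mathop{\mathrm{colim}}}
\newcommand{\Ba}{\mathrm{Bar}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\C}[1]{\mathcal{C}_{#1}}
\newcommand{\HC}{HC^{\ast}_{\mathcal{C}_k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{coro}[equation]{Corollary}
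\numberwithin{equation}{section}

\begin{document}
\title{Optimal commutativity in higher string topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In~\cite{hu}, Hu attached to a finite complex $X$ and an integer $k \geq 1$ a spectrum $Maps(S^k,X)^{S(X)}$. For a closed manifold $M$ and $k=1$, this is the spectrum $LM^{-TM}$ by which Cohen and Jones~\cite{cj} realized the string topology of Chas and Sullivan~\cite{cs}. The main theorem of~\cite{hu} makes its chain complex over a field into an algebra over the little disk operad $\C{k+1}$. The structure is transported along an equivalence
\begin{equation}
C_{\ast}Maps(S^k,X)^{S(X)} \simeq \HC(C^{\ast}X),
\label{huequiv}
\end{equation}
which is established for $(k+1)$-connected $X$. The right hand side is the Hochschild cohomology of $C^{\ast}X$ as a $\C{k}$-algebra, and is a $\C{k+1}$-algebra by~\cite{hkv}.

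Ginot, Tradler and Zeinalian~\cite{gtz} later treated $k$-connected Poincar\'e duality spaces by this method. Klang~\cite{klang} obtained $\C{k+1}$-ring spectra from the Hochschild cohomology of $\Sigma^{\infty}_+\Omega^kX$, which depends only on the $(k-1)$-connected cover of $X$. For $k=1$ and simply connected $X$, the two approaches were compared by Blumberg and Mandell~\cite{blm}. Without connectivity assumptions, there are the $\C{1}$-structure of Klein~\cite{klein}, the $\C{k}$-structure of Gruher and Salvatore~\cite{gs}, the action by spans of Pourcelot~\cite{pour}, and the operations of Bianchi~\cite{bianchi} indexed by graph cobordisms. These papers all construct operations. They do not address whether the number $k+1$ is the best possible.
\vspace{4mm}

In this note, we answer that question for every $k$, every nilpotent finite complex, and every connective ring of coefficients. For an $E_{\infty}$-ring spectrum $R$, write
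\[ A_k(X;R) = R \wedge Maps(S^k,X)^{S(X)}. \]
When $R$ is an ordinary ring, this is the chain complex with coefficients in $R$. If in addition $X$ is a closed oriented $d$-manifold, it is $C_{\ast+d}(Maps(S^k,X);R)$. All algebra structures below are $R$-linear, and $X$ is always connected.

\begin{theor}
For $k\geq 1$, any finite complex $X$ and any $R$, the $R$-module $A_k(X;R)$ is a $\C{k+1}$-algebra, naturally in $R$ and in homotopy equivalences of $X$. Suppose that $X$ is nilpotent, and that $R$ is connective and nonzero. Then the following are equivalent.
\begin{enumerate}
\item[(a)] The $\C{k+1}$-structure extends to an $E_{\infty}$-structure.
\item[(b)] The $\C{k+1}$-structure extends to a $\C{k+2}$-structure.
\item[(c)] As a $\C{k+1}$-algebra, $A_k(X;R)$ is a retract of a $\C{k+2}$-algebra.
\item[(d)] For all $i\geq k$, the group $\pi_iX$ is finite, of order invertible in $\pi_0R$.
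\end{enumerate}
\label{main}
\end{theor}

The existence statement is a formal extension of the constructions just cited, and the substance of the theorem is the equivalence. It says that the degree of commutativity of higher string topology is either exactly $k+1$ or infinite. The second alternative is rare.

\begin{coro}
Let $X$ be a nilpotent finite complex.
\begin{enumerate}
\item[(i)] Over $\ZZ$ or the sphere spectrum $\Sph$, the structure extends to $\C{k+2}$ if and only if $X$ is contractible, or $k\geq 2$ and $X$ is aspherical.
\item[(ii)] If $X$ is simply connected, the structure extends to $\C{k+2}$ over a field of characteristic $p>0$ if and only if $\widetilde{H}_{\ast}(X;\mathbb{F}_p)=0$.
\end{enumerate}
\end{coro}

\begin{proof}
By McGibbon and Neisendorfer~\cite{mn}, a simply connected finite-dimensional complex with nonzero reduced mod $p$ homology has $p$-torsion in infinitely many homotopy groups. Apply this to the universal cover of $X$, which has finite type, and use condition (d).
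\end{proof}

The first obstruction to a $\C{k+2}$-structure is the bracket of degree $k$ on homology, but it does not suffice for Theorem~\ref{main}. For example, the homology of $A_3(S^2;\QQ)$ lies in degrees $0$ and $-2$, so the bracket vanishes, and yet there is no $\C{5}$-structure. We use instead the centralizer of the subalgebra $C^{\ast}X$ of constant maps. In a $\C{k+2}$-algebra, everything centralizes this subalgebra. We shall use Koszul duality to show that the centralizer is too small for that to happen.

The same calculation gives the exact range in which~(\ref{huequiv}) holds.

\begin{theor}
For any finite complex $X$ and any field $K$, there is a natural map of $\C{k+1}$-algebras
\[ \chi: A_k(X;K)\rightarrow \HC(C^{\ast}(X;K)). \]
Suppose that $X$ is nilpotent.
\begin{enumerate}
\item[(i)] In characteristic $p>0$, $\chi$ is an equivalence if and only if $\pi_kX$ is a finite $p$-group.
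\item[(ii)] In characteristic $0$, $\chi$ is an equivalence if and only if $\pi_kX=0$ and $\pi_iX$ is finite for all $i<k$.
\end{enumerate}
\label{range}
\end{theor}

Thus, in characteristic $p$ there is no condition at all on the homotopy groups below degree $k$. The closest earlier result here is Fresse's theorem~\cite{fresse}, based on work of Mandell~\cite{mandell}, that the iterated bar construction on mod $p$ cochains computes the cohomology of $p$-profinite iterated loop spaces.

One would like to remove the nilpotence hypothesis from Theorem~\ref{main}. This is impossible, whatever the coefficients are.

\begin{theor}
There is a finite aspherical $2$-complex $X$ with infinite fundamental group such that the $\C{2}$-structure on the spectrum $LX^{S(X)}$ extends to an $E_{\infty}$-structure.
\label{example}
\end{theor}

In Section~\ref{catsec}, we shall construct the $\C{k+1}$-structure and the map $\chi$. Section~\ref{kossec} contains the calculation of the centralizer. Theorems~\ref{main} and~\ref{range} are proved in Sections~\ref{obssec} and~\ref{hochsec}. Finally, in Section~\ref{pisec}, we shall prove Theorem~\ref{example}, and give an obstruction which applies with any fundamental group (Proposition~\ref{hurewicz}).
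\vspace{2mm}

\noindent\textbf{Remark:} Hochschild cohomology is always given its universal $\C{k+1}$-structure, that of the center in the sense of Lurie~\cite[\S 5.3.1]{ha}, as in~\cite{gtz}. We do not compare this with the point-set model of~\cite{hkv}. We also leave open the classification for non-connective $R$, and the question whether (b) implies (d) for arbitrary fundamental groups when $k\geq 2$ and $R=\ZZ$.
\vspace{4mm}

\section{The Categorical Story}
\label{catsec}

We work in $\infty$-categories, so all limits, colimits and tensor products are derived. Gradings are homological. For a space $Y$, we write $R[Y]$ for $R\wedge Y_+$ and $R^Y$ for the $E_{\infty}$-algebra of cochains. A \emph{local system} on $X$ is a functor from the $\infty$-groupoid $X$, and $\Gamma$ denotes its limit. The basic example is the local system of augmented $\C{k}$-algebras
\[ \cA_x=R[\Omega^k_xX],\qquad x\in X. \]

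Let $N\subset\mathbb{R}^n$ be a regular neighborhood of $X$. By excision, the parametrized spectrum $S(X)$ of~\cite{hu} is the fiberwise cofiber of $\partial N\rightarrow N$ over $N\simeq X$. We normalize it by desuspending $n$ times. Then $\Sigma^nA_k(X;R)$ is the homology spectrum of $(N,\partial N)$ with coefficients in $\cA$. Since $N$ is parallelized, Poincar\'e duality with parametrized coefficients~\cite[\S 18.6]{ms} gives
\begin{equation}
A_k(X;R)\simeq\Gamma(\cA).
\label{sections}
\end{equation}
This is the only description of $A_k(X;R)$ that we shall use.

We recall the following from Gepner and Haugseng~\cite[\S\S 5.7, 6.1, 6.3]{gh}. Let $\cV$ be a presentably symmetric monoidal $\infty$-category. Iterating enrichment $k$ times gives the $\infty$-category $\cW$ of $\cV$-enriched $k$-categories, which is again presentably symmetric monoidal. We denote its unit by $\one$, its internal $Hom$ by $[-,-]$, and the category of objects under $\one$ by $\cW_{\ast}$. There is an adjunction
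\[ B^k:\C{k}\text{-}Alg(\cV)\rightleftarrows\cW_{\ast}:\Omega^k. \]
Here $B$ takes an algebra to the corresponding category with one object, and $\Omega$ takes the endomorphisms of the base object. The functor $B^k$ is fully faithful and symmetric monoidal. A colimit-preserving symmetric monoidal functor $\cV\rightarrow\cV'$ induces such a functor $\cW\rightarrow\cW'$, which commutes with $B^k$ and $\Omega^k$. If $\cV$ is the category of spaces, then $\cW$ is the category of $(\infty,k)$-categories. It contains spaces as a subcategory closed under colimits, and on based spaces $\Omega^k$ is the usual loop space and $B^k\Omega^k$ is the $(k-1)$-connected cover.

From now on, $\cV$ is the category of $R$-modules. By Dunn additivity~\cite[Theorem 5.1.2.2]{ha}, $(B^k,\Omega^k)$ induces an adjunction between $\C{k+1}$-algebras and associative algebras in $\cW$. It also induces one between $E_{\infty}$-algebras and commutative algebras in $\cW$. In particular, $B^k$ preserves relative tensor products of $E_{\infty}$-algebras, since these are pushouts.

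For a space $Y$, put $\bY=\colim_Y\one\in\cW$. This is the image of $Y$ under the change of enrichment $R[-]$. Hence, naturally in the based space $(Y,y)$,
\begin{equation}
\Omega^k(\bY,y)\simeq R[\Omega^k_yY],
\label{loops}
\end{equation}
and
\begin{equation}
\bY\simeq B^kR[\Omega^k_yY]\quad\text{if $Y$ is $(k-1)$-connected.}
\label{deloop}
\end{equation}

The connection between $B^k$ and Hochschild cohomology is an idea we take from Francis~\cite{francis} and Lurie~\cite[\S 5.3]{ha}. Recall that the \emph{centralizer} of a map $C\rightarrow C'$ of $\C{k}$-algebras represents the functor sending a $\C{k}$-algebra $T$ to the space of maps $T\otimes C\rightarrow C'$ under $C$.

\begin{lemma}
Let $f:B^kC\rightarrow\bM$ be a map in $\cW_{\ast}$. Then $\Omega^k[B^kC,\bM]$, taken at the basepoint $f$, is the centralizer of the adjoint map $C\rightarrow\Omega^k\bM$. In particular, a map $\bM\rightarrow\bM'$ which is an equivalence on $\Omega^k$ induces an equivalence on $\Omega^k[B^kC,-]$.
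\label{cent}
\end{lemma}

\begin{proof}
A map from $T$ to this algebra is a based map $B^kT\rightarrow[B^kC,\bM]$. This is the same as a map $B^k(T\otimes C)\rightarrow\bM$ under $B^kC$, hence as a map $T\otimes C\rightarrow\Omega^k\bM$ under $C$.
\end{proof}

The $\C{k+1}$-algebra $\Omega^kEnd(B^kC)$ acts on $C$, and by the lemma this action exhibits it as the centralizer of the identity. By~\cite[Proposition 5.3.1.8, Theorem 5.3.1.30]{ha}, it is therefore the center:
\[ \HC(C)\simeq\Omega^kEnd(B^kC). \]

We also need a cap product. For a space $Y$, the commutative algebra $\one^Y=[\bY,\one]$ has $\Omega^k(\one^Y)=R^Y$, since $\Omega^k$ preserves limits. Put $\bC_Y=B^k(R^Y)$. Let $\one_y$ denote $\one$, considered as a $\bC_Y$-module by evaluation at $y$. Then $\bY=\colim_y\one_y$ is a $\bC_Y$-module. The collapse $\bY\rightarrow\one$ is adjoint to a $\bC_Y$-linear map into the coinduced module,
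\[ \phi_Y:\bY\rightarrow[\bC_Y,\one]. \]
This map is natural in $Y$, and its underlying pairing is $\bY\otimes\bC_Y\rightarrow\bY\otimes[\bY,\one]\rightarrow\one$. We abbreviate $\bC_X$ to $\bC$.

By~(\ref{sections}), the following proposition contains the first assertions of Theorems~\ref{main} and~\ref{range}.

\begin{prop}
Let $X$ be a finite complex, and let $A$ be the $\C{k+1}$-algebra $\Omega^kEnd(\bX)$.
\begin{enumerate}
\item[(i)] The underlying $\C{k}$-algebra of $A$ is $\Gamma(\cA)$.
\item[(ii)] The map $\iota:R^X\rightarrow A$ induced by the unit of $\cA$ refines to a map of $\C{k+1}$-algebras.
\item[(iii)] The $\C{k+1}$-algebra $A$ is compatible with base change along any map $R\rightarrow R'$ of $E_{\infty}$-rings.
\item[(iv)] If $X$ is $(k-1)$-connected, then $A\simeq\HC(R[\Omega^kX])$ as $\C{k+1}$-algebras.
\item[(v)] There is a map of $\C{k+1}$-algebras $\chi:A\rightarrow\HC(R^X)$ whose underlying map is equivalent to
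\[ (\phi_X)_{\ast}:\Omega^k[\bX,\bX]\rightarrow\Omega^k[\bX,[\bC,\one]]. \]
\end{enumerate}
\label{construct}
\end{prop}

\begin{proof}
In $\cW_{\ast}$, we have $([\bX,\bX],Id)=\lim_{x\in X}(\bX,x)$, so (i) follows from~(\ref{loops}). For (ii), take the adjoint of the algebra map $\bC\rightarrow End(\bX)$. Since $\one_x\rightarrow\bX$ is $\bC$-linear, its component at $x$ is evaluation at $x$ followed by the unit of $\cA_x$.

For (iii), change of enrichment turns the action of $B^kA$ on $\bX$ into an action of $B^k(R'\otimes_RA)$ on the corresponding object over $R'$. This action is classified by a map of $\C{k+1}$-algebras. Restricting the action to the points of $X$, we see that the underlying map is the canonical one, $R'\otimes_R\Gamma(\cA)\rightarrow\Gamma(R'\otimes_R\cA)$. It is an equivalence because $X$ is finite. Part (iv) follows from~(\ref{deloop}).

For (v), the algebra $End(\bX)$ acts from the right on the based object $[\bX,\one]$. Applying $\Omega^k$, we get a right action of $A$ on $R^X$ in $\C{k}$-algebras. This is a $\C{k+1}$-map from $A$ to $\HC(R^X)$ with its last coordinate reversed. The reversal can be removed: reflection in the last coordinate is joined by a path in $O(k+1)$ to reflection in the first, and the latter fixes the commutative algebra $R^X$, hence also its center. Finally, Lemma~\ref{cent} gives
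\[ \Omega^k[\bC,\bC]\simeq\Omega^k[\bC,[\bX,\one]]\simeq\Omega^k[\bX,[\bC,\one]], \]
and under this equivalence the map classifying the action is composition with $\phi_X$.
\end{proof}

For $\bC$-modules $\bN$ and $\bM$, let $[\bN,\bM]_{\bC}\in\cW$ be the object of $\bC$-linear maps. Note that by the universal property of coinduction,
\begin{equation}
\Omega^k[\bX,[\bC,\one]]_{\bC}\simeq\Omega^k[\bX,\one]\simeq R^X.
\label{coinduced}
\end{equation}

\begin{lemma}
Let $f:\bN\rightarrow\bM$ and $g:\bM\rightarrow\bM'$ be maps of $\bC$-modules, and use $f$ and $gf$ as basepoints. If $g$ induces an equivalence on $\Omega^k[\bN,-]$, then it induces an equivalence on $\Omega^k[\bN,-]_{\bC}$.
\label{linear}
\end{lemma}

\begin{proof}
By the bar resolution of $\bN$, the based object $[\bN,\bM]_{\bC}$ is the limit of a cosimplicial based object with terms
\[ [\bC^{\otimes n},[\bN,\bM]]=[B^k((R^X)^{\otimes n}),[\bN,\bM]]. \]
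The basepoint of each term is the action followed by $f$, so it restricts to $f$ along the unit of $\bC^{\otimes n}$. By Lemma~\ref{cent}, $g$ induces an equivalence on $\Omega^k$ of each term. Now $\Omega^k$ preserves limits.
\end{proof}

Call a $\C{k+1}$-algebra $A$ \emph{weakly commutative} if there is a $\C{k+1}$-map $\mu:A\otimes A\rightarrow A$ whose restriction to each factor is homotopic to the identity as a $\C{k+1}$-map. By Dunn additivity, a $\C{k+2}$-algebra is weakly commutative. The property is preserved by retracts and by base change.

\begin{prop}
If $A=A_k(X;R)$ is weakly commutative, then the forgetful map $\Omega^k[\bX,\bX]_{\bC}\rightarrow A$ has a section, and $\chi$ factors through $R^X$ as a map of $R$-modules.
\label{section}
\end{prop}

\begin{proof}
The map $\mu\circ(\iota\otimes Id)$ is adjoint to an algebra map $\bC\otimes B^kA\rightarrow End(\bX)$, which restricts to the standard actions of the two factors. So $\bX$ is a $B^kA$-module in the category of $\bC$-modules. The action map is adjoint to a based map $B^kA\rightarrow[\bX,\bX]_{\bC}$ lifting the counit $B^kA\rightarrow[\bX,\bX]$. Applying $\Omega^k$ gives the section. The second statement follows from~(\ref{coinduced}), since $\phi_X$ is $\bC$-linear.
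\end{proof}
\vspace{3mm}

\section{The Koszul Dual Story}
\label{kossec}

In this section, $R=K$ is a field. The Koszul dual of an augmented $\C{k}$-algebra $E$ is the centralizer of its augmentation. By Lemma~\ref{cent}, it is
\[ D(E)=\Omega^k[B^kE,\one]. \]
It is augmented by restriction along the unit of $E$. An augmented map $T\rightarrow D(E)$ is the same as a \emph{pairing}, i.e.\ an augmentation of $T\otimes E$ extending those of $T$ and $E$. Thus $D$ takes colimits to limits, and there is a natural biduality map $E\rightarrow DD(E)$. We shall use two theorems of Lurie (see also~\cite{af}).
\begin{enumerate}
\item[(K1)] The underlying module of $D(E)$ is naturally the linear dual $(\Ba^kE)^{\vee}$ of the $k$-fold bar construction~\cite[\S\S 5.2.3, 5.2.5]{ha}.
\item[(K2)] Suppose $E$ is \emph{Artinian}, meaning that $E$ is connective, $\pi_{\ast}E$ is finite-dimensional, and the augmentation ideal of $\pi_0E$ is nilpotent. Then the biduality map is an equivalence~\cite[Theorem 4.5.5, Proposition 1.3.5]{dagx}.
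\end{enumerate}
On augmented $E_{\infty}$-algebras, $\Ba\,E=K\otimes_EK$ is the suspension, so it preserves colimits.

Call $E$ \emph{complete} if it is connective and all its truncations $\tau_{\leq m}E$ are Artinian.

\begin{lemma}
If $E$ is complete, then $E\rightarrow DD(E)$ is an equivalence.
\label{complete}
\end{lemma}

\begin{proof}
The map $\Ba^kE\rightarrow\Ba^k\tau_{\leq m}E$ is an isomorphism on homotopy groups in degrees $\leq m$. By (K1), $D(E)\simeq\colim_mD(\tau_{\leq m}E)$. By (K2), $DD(E)\simeq\lim_m\tau_{\leq m}E\simeq E$.
\end{proof}

Let $X\rightarrow P$ be the Postnikov section which kills the homotopy groups in degrees $\geq k$. For $x\in X$, let $F_x$ be the homotopy fiber through $x$, based at $x$. It is $(k-1)$-connected, and $\Omega^kF_x\simeq\Omega^k_xX$. We define local systems on $X$ by
\[ \cZ_x=\Omega^k[\one_x,\bX]_{\bC},\qquad \cA'_x=D(K^{F_x}),\qquad \cZ'_x=D(K^{F_x}\otimes_{K^X}K), \]
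where all augmentations are given by evaluation at $x$. Since $\bX=\colim_x\one_x$ as a $\bC$-module, we have $\Gamma(\cZ)=\Omega^k[\bX,\bX]_{\bC}$.

The map $\phi_{F_x}$ induces $\theta_x:\cA_x\rightarrow\cA'_x$, and $F_x\rightarrow X$ induces $\rho_x:\cA'_x\rightarrow D(K^X,x)$. By the naturality of $\phi$ and Proposition~\ref{construct}(v),
\begin{equation}
\chi\simeq\Gamma(\rho\theta):\Gamma(\cA)\rightarrow\lim_{x\in X}D(K^X,x).
\label{chi}
\end{equation}

\begin{prop}
Let $X$ be a finite complex.
\begin{enumerate}
\item[(i)] The map $\theta$ is equivalent to the biduality map $\cA\rightarrow DD(\cA)$.
\item[(ii)] There is a commutative square of local systems
\[ \begin{CD} \cZ @>>> \cZ' \\ @VVV @VVV \\ \cA @>{\theta}>> \cA' \end{CD} \]
whose left map is the forgetful one. If $\theta$ is an equivalence, so is the top map.
\item[(iii)] Suppose that $A_k(X;K)$ is weakly commutative. Let $q:\cA\rightarrow\cE$ be a map of local systems of augmented $\C{k}$-algebras, with each $\cE_x$ complete. Then $\Gamma(q)$ factors through $\Gamma(\cZ')$.
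\end{enumerate}
\label{key}
\end{prop}

\begin{proof}
By~(\ref{deloop}), $\bF_x\simeq B^k\cA_x$, so $D(\cA_x)\simeq\Omega^k[\bF_x,\one]\simeq K^{F_x}$. This equivalence and $\theta_x$ are the two adjoints of the same pairing $\bF_x\otimes\bC_{F_x}\rightarrow\one$. This proves (i).

For (ii), consider the diagram of $\bC$-modules under $\one_x$
\[ \bX\longleftarrow\bF_x\longrightarrow[\bC_{F_x},\one], \]
which is natural in $x$. Apply to it the forgetful transformation $\Omega^k[\one_x,-]_{\bC}\rightarrow\Omega^k$. The left arrow is an equivalence on $\Omega^k$, so by Lemma~\ref{linear} both functors invert it. On the right, we have
\[ [\one_x,[\bC_{F_x},\one]]_{\bC}\simeq[\bC_{F_x}\otimes_{\bC}\one_x,\one]\simeq[B^k(K^{F_x}\otimes_{K^X}K),\one], \]
based at the augmentation. This gives the square. The last assertion of (ii) is Lemma~\ref{linear} for the right arrow.

For (iii), by (i) and Lemma~\ref{complete}, $q$ factors through $\theta$. By Proposition~\ref{section} and (ii), $\Gamma(\theta)$ factors through $\Gamma(\cZ')$.
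\end{proof}

We now compute $\cZ'$ for nilpotent $X$. Recall that a nilpotent finite complex has finitely generated homotopy groups. We need two classical facts about a fibration $F\rightarrow Y'\rightarrow Y$ with connected base.
\begin{enumerate}
\item[(N)] If $F$ is connected and $Y'$, $Y$ are nilpotent, then $\pi_1Y$ acts nilpotently on each homology group of $F$~\cite[Ch.~II, \S\S 4--5]{bk}.
\item[(EM)] If the spaces have $K$-homology of finite type, and $\pi_1Y$ acts nilpotently on each $H_i(F;K)$, then $K^{Y'}\otimes_{K^Y}K\rightarrow K^F$ is an equivalence (\cite{dwyer}; see also~\cite[\S 1.1]{dagxiii}).
\end{enumerate}

\begin{prop}
Let $X$ be a nilpotent finite complex. Write $\cZ'=K\oplus\overline{\cZ}$, where $K$ is the constant system and $\overline{\cZ}$ is the augmentation ideal.
\begin{enumerate}
\item[(i)] Suppose that $K$ has characteristic $p>0$, or that $K$ has characteristic $0$ and $\pi_iX$ is finite for all $i<k$. Then $\overline{\cZ}=0$, and $\rho$ is an equivalence.
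\item[(ii)] Otherwise, $\Gamma(\overline{\cZ})\neq 0$. Its homotopy groups are finite-dimensional, and vanish in degrees $>-2$.
\end{enumerate}
\label{postnikov}
\end{prop}

\begin{proof}
By (N) and (EM), $K^{F_x}\simeq K^X\otimes_{K^P}K$. Hence, naturally in $x$,
\begin{equation}
\cZ'_x\simeq(\Ba^{k+1}K^P)^{\vee},\qquad
\Ba^kK^{F_x}\simeq\Ba^kK^X\otimes_{\Ba^kK^P}K.
\label{bars}
\end{equation}
So for (i), it suffices to show that $\Ba^kK^P\simeq K$. In characteristic $0$, the hypothesis gives $K^P\simeq K$.

In characteristic $p$, first let $\pi$ be cyclic, of prime power or infinite order. We claim that $\Ba^2K^{B\pi}\simeq K$. If the order is finite and prime to $p$, then $K^{B\pi}\simeq K$. If $\pi=\ZZ/p^r$, then (EM) gives $\Ba\,K^{B\pi}\simeq K^{\pi}$, a finite product of copies of $K$, whose bar construction is $K$. The case $\pi=\ZZ$ follows, since $K^{B\ZZ}\simeq\colim_rK^{B\ZZ/p^r}$. Using (EM) for path fibrations, we conclude that
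\[ \Ba^kK^{K(\pi,n)}\simeq\Ba^{k-n+1}K^{B\pi}\simeq K\qquad\text{for }1\leq n\leq k-1. \]
Now $P$ is built from a point by finitely many fibrations $K(\pi,n)\rightarrow Y'\rightarrow Y$ of nilpotent spaces, with $\pi$ and $n$ as above. If $\Ba^kK^Y\simeq K$, then applying $\Ba^k$ to (EM) gives $\Ba^kK^{Y'}\simeq\Ba^kK^{K(\pi,n)}\simeq K$. Thus (i) follows by induction.

In (ii), the minimal Sullivan model of $P$ has a nonzero finite-dimensional space $V$ of generators, in homological degrees between $1-k$ and $-1$. Then $\Ba^{k+1}K^P\simeq\Sym(\Sigma^{k+1}V)$, with zero differential and generators in degrees $\geq 2$. So $\overline{\cZ}_x$ is nonzero, of finite type, and concentrated in degrees $\leq-2$. Let $t$ be the top degree of its homotopy. Then $\pi_t\Gamma(\overline{\cZ})$ is the space of $\pi_1X$-invariants in $\pi_t\overline{\cZ}_x$, so it remains to see that the action is nilpotent.

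Let $M=S^{k+1}\otimes K^P$ be the tensor of a space with an $E_{\infty}$-algebra, considered as a $K^P$-module via the basepoint of the sphere. The local system $\Ba^{k+1}K^P$ in~(\ref{bars}) is $x\mapsto M\otimes_{K^P}K_x$. Like any module, $M$ is built from $K^P$ by shifts and colimits, so this local system is built from the constant system by shifts and colimits. Since $\pi_1X$ is finitely generated, locally nilpotent $\pi_1X$-modules are closed under sums, subquotients and extensions. So the action on the homotopy groups is locally nilpotent. These groups are finite-dimensional, so the action on them and on their duals is nilpotent.
\end{proof}
\vspace{3mm}

\section{An Obstruction to Higher Commutativity}
\label{obssec}

In this section and the next, $X$ is a nilpotent finite complex. For a field $K$, let $d$ be the largest integer with $H^d(X;K)\neq 0$. The following lemma, proved at the end of the section, supplies classes which do not come from the centralizer.

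\begin{lemma}
Let $\cF$ be a local system of $K$-modules on $X$ with $\pi_i\cF=0$ for $i<b$. Then $\pi_{b-d}\Gamma(\cF)\cong H^d(X;\pi_b\cF)$, and the functor $H^d(X;-)$ is right exact on $K[\pi_1X]$-modules. In particular, if $\pi_b\cF$ has a nonzero quotient with trivial action, then $\pi_{b-d}\Gamma(\cF)\neq 0$.
\label{top}
\end{lemma}

We also need a splitting of $\cA$. Let $X_K$ be the localization of $X$ at the characteristic $p$ of $K$, or the rationalization in characteristic $0$. Put $\cL_x=K[\Omega^k_xX_K]$, and let $\ell:\cA\rightarrow\cL$ be the natural map. Suppose $\pi_kX$ is finite, and let $\sigma$ be its unique Sylow $p$-subgroup (the trivial group in characteristic $0$). The union of the components of $\Omega^k_xX$ indexed by $\sigma$ maps to $\Omega^k_xX_K$ by a $K$-homology equivalence. Hence each $\cL_x$ is complete, and as local systems of modules,
\begin{equation}
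\cA\simeq\cL\oplus\cL',\qquad\pi_0\cL'=K[\pi_kX\setminus\sigma],
\label{split}
\end{equation}
with $\ell$ the identity on the first summand.

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (a) implies (b), and (b) implies (c).

We show that (c) implies (d). Suppose that (c) holds and (d) fails. Then $\pi_0R$ has a residue field $K$ such that $\pi_nX\otimes K\neq 0$ for some $n\geq k$. (For $n=1$, we mean the abelianization. A finitely generated nilpotent group is infinite, or has order divisible by $p$, only if the same is true of its abelianization.) Take the least such $n$ for this $K$. Since $R$ is connective, there is an $E_{\infty}$-map $R\rightarrow K$. By Proposition~\ref{construct}(iii), $A=A_k(X;K)$ is weakly commutative, so Proposition~\ref{key}(iii) applies. By Proposition~\ref{postnikov}, the groups $\pi_j\Gamma(\cZ')$ are finite-dimensional and vanish for $j>0$, and in characteristic $p$ they are $H^{-j}(X;K)$. We shall derive a contradiction in each of three cases.
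\vspace{2mm}

\emph{Case 1: $n=k$.} Let $Q=\ZZ/p$ in characteristic $p$, and $Q=\ZZ$ in characteristic $0$. Since $\pi_1X$ acts nilpotently on $\pi_kX$, there is an invariant surjection $\pi_kX\rightarrow Q$. Let $I$ be the augmentation ideal of $K[Q]$. For each $m\geq 1$, we get a map $q$ from $\cA$ to the constant system $\cE=K[Q]/I^m$, which is Artinian, and $q$ is onto on $\pi_0$. By Lemma~\ref{top}, $\Gamma(q)$ is onto on $\pi_{-d}$. Since it factors through $\Gamma(\cZ')$,
\[ \dim H^d(X;K)\cdot\dim K[Q]/I^m\leq\dim\pi_{-d}\Gamma(\cZ'). \]
This is false for $m=2$ in characteristic $p$, and for large $m$ in characteristic $0$.
\vspace{2mm}

If $n>k$, then $\pi_kX$ is finite and $\sigma$ is trivial. Taking $q=\ell$ and using~(\ref{split}), we see that
\begin{equation}
\Gamma(\cL)\ \text{is a retract of}\ \Gamma(\cZ').
\label{retract}
\end{equation}

\emph{Case 2: $n>k$, characteristic $p$.} Write $\cL=K\oplus\overline{\cL}$. By the Hurewicz theorem, the lowest homotopy group of $\overline{\cL}$ is $\pi_nX\otimes K$, in degree $n-k$. It is a nonzero nilpotent $\pi_1X$-module, so $\Gamma(\overline{\cL})\neq 0$ by Lemma~\ref{top}. Then $\Gamma(\cL)=K^X\oplus\Gamma(\overline{\cL})$ is too large to be a retract of $\Gamma(\cZ')=K^X$.
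\vspace{2mm}

\emph{Case 3: $n>k$, characteristic $0$.} By~(\ref{retract}), it is enough to find $j>0$ with $\pi_j\Gamma(\cL)\neq 0$. The cohomology of the connected $H$-space $\Omega^kX_K$ is a free graded-commutative algebra. Its space $W$ of indecomposables is dual to the homotopy groups, so $W$ is nonzero, of finite type, and in cohomological degrees $\geq 1$.

Suppose that $\Sym^{d+1}W=0$. Then $\pi_{\ast}\cL_x$ is finite-dimensional, with top degree $j>0$. The group $\pi_1X$ acts nilpotently on $W$, hence on $\pi_j\cL_x$. So $\pi_j\Gamma(\cL)=(\pi_j\cL_x)^{\pi_1X}\neq 0$.

Now suppose that $\Sym^{d+1}W\neq 0$. Precomposition with a based self-map of $S^k$ of degree $2$ defines an endomorphism $\psi$ of $\cL$, making it a local system of $K[\psi]$-modules. On the cohomology of $\Omega^kX_K$, $\psi$ is an algebra map which acts by $2$ on $W$. So it acts by $2^w$ on the $w$-th quotient $\Sym^wW$ of the filtration by powers of the augmentation ideal. Let $\cF$ be the localization of $\cL$ at the prime ideal $(\psi-2^{d+1})$. Then $\pi_{\ast}\cF_x$ is the generalized eigenspace for $2^{d+1}$, which is dual to $\Sym^{d+1}W$. Its lowest degree $b$ is at least $d+1$, and $\pi_1X$ acts nilpotently on $\pi_b\cF_x$. By Lemma~\ref{top}, $\pi_{b-d}\Gamma(\cF)\neq 0$. Since $X$ is finite, this group is a localization of $\pi_{b-d}\Gamma(\cL)$, and we may take $j=b-d$.
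\vspace{2mm}

It remains to show that (d) implies (a). Let $\Lambda\subseteq\QQ$ be obtained from $\ZZ$ by inverting the orders of the groups $\pi_iX$, $i\geq k$, and let $S$ be the corresponding localization of $\Sph$. Then $R$ is an $E_{\infty}$-algebra over $S$, so by Proposition~\ref{construct}(iii) we may assume $R=S$. Note that $S$-algebras form a full subcategory of ring spectra. Put $\pi=\pi_kX$. The components of $\Omega^kX$ are $\Lambda$-acyclic, so $\cA\simeq S[\pi]$ as local systems of $\C{k}$-algebras.

Let $G$ be the image of $\pi_1X$ in $Aut(\pi)$. It acts faithfully and nilpotently on $\pi$, so every prime dividing $|G|$ divides $|\pi|$, and $|G|$ is invertible in $\Lambda$. Let $X'\rightarrow X$ be the corresponding $G$-covering. By (N), applied to $X'\rightarrow X\rightarrow BG$, the action of $G$ on $H_{\ast}(X';\Lambda)$ is nilpotent, hence trivial. So $S^X\simeq S^{X'}$, and we have ring isomorphisms
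\[ \pi_{\ast}A_k(X;S)\cong(\pi_{\ast}S^{X'}\otimes_{\Lambda}\Lambda[\pi])^G\cong\pi_{\ast}S^X\otimes_{\Lambda}\Lambda[\pi]^G. \]
The $\Lambda$-algebra $\Lambda[\pi]^G$ is finite and free, and its formation commutes with base change. Over an algebraically closed field, it becomes a subalgebra of the center of a semisimple group algebra, hence a product of copies of the field. So it is \'etale over $\Lambda$.

Recall that for $2\leq m\leq\infty$, a map $C\rightarrow C'$ of $\C{m}$-ring spectra is called \'etale if $\pi_0C'$ is \'etale over $\pi_0C$ and $\pi_{\ast}C'=\pi_{\ast}C\otimes_{\pi_0C}\pi_0C'$. By~\cite[Theorem 7.5.0.6, \S 7.5.4]{ha}, $\pi_0$ is an equivalence from \'etale $\C{m}$-rings under $C$ to \'etale $\pi_0C$-algebras. We have shown that $\iota:S^X\rightarrow A_k(X;S)$ is \'etale. The case $m=\infty$ gives an \'etale $E_{\infty}$-ring under $S^X$ with the same $\pi_0$, and the case $m=k+1$ shows that it is equivalent to $A_k(X;S)$ as a $\C{k+1}$-algebra.
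\end{proof}

\begin{proof}[Proof of Lemma~\ref{top}]
Put $\pi=\pi_1X$, and let $j$ be the largest integer such that $H^j(X;M)\neq 0$ for some $K[\pi]$-module $M$. It suffices to show that $j=d$. Indeed, $H^d(X;-)$ is then right exact, and the formula follows from the spectral sequence $H^s(X;\pi_t\cF)\Rightarrow\pi_{t-s}\Gamma(\cF)$.

The cellular complex $C^{\ast}(X;K[\pi])$ is a bounded complex of finitely generated free right modules, exact above degree $j$. So $H=H^j(X;K[\pi])$ is finitely generated, and $H^j(X;M)=H\otimes_{K[\pi]}M$ for all $M$. In particular, $H\neq 0$, and it has a simple quotient $T$. Let $M=T^{\vee}$. Evaluation maps $H\otimes_{K[\pi]}M$ onto $K$, so $H^j(X;M)\neq 0$.

Suppose that the image $G$ of $\pi$ in $Aut(T)$ is nontrivial. Being nilpotent, it has a central element $z\neq 1$. By Schur's lemma, $z-1$ is invertible on $T$, hence on $M$, so $H^{\ast}(G;M)=0$. Let $X'\rightarrow X$ be the $G$-covering. By (N), each $G$-module $H^i(X';M)=Hom_K(H_i(X';K),M)$ has a finite filtration whose quotients are products of copies of $M$. The spectral sequence of the covering now gives $H^{\ast}(X;M)=0$, a contradiction. So $M$ is the trivial module $K$, and $j=d$.
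\end{proof}
\vspace{3mm}

\section{A Comparison with Hochschild Cohomology}
\label{hochsec}

\begin{proof}[Proof of Theorem~\ref{range}]
The map $\chi$ was constructed in Proposition~\ref{construct}(v). Suppose that the stated conditions on the homotopy groups hold. Then $\cA_x$ is complete, so $\theta$ is an equivalence by Proposition~\ref{key}(i) and Lemma~\ref{complete}. The map $\rho$ is an equivalence by Proposition~\ref{postnikov}(i). By~(\ref{chi}), so is $\chi$.

Conversely, suppose that $\chi$ is an equivalence, and put $A=A_k(X;K)$. By~(\ref{chi}) and (K1), the target of $\chi$ is the linear dual of $\colim_x\Ba^k(K^X,x)$. So the dimension of each homotopy group of $A$ is finite or uncountable. On the other hand, by Lemma~\ref{top},
\[ \pi_{-d}A\cong H^d(X;K[\pi_kX]), \]
which has at most countable dimension. If $\pi_kX$ were infinite, it would have a $\pi_1X$-invariant surjection to $\ZZ$, and $\pi_{-d}A$ would map onto the infinite-dimensional space $H^d(X;K)\otimes K[\ZZ]$. So $\pi_kX$ is finite.

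Since $X\rightarrow X_K$ is an equivalence on cochains, the naturality of $\phi$ shows that $\chi$ factors through $\Gamma(\ell)$. Hence $\Gamma(\ell)$ is injective on $\pi_{-d}$. By~(\ref{split}) and a count of dimensions, $\pi_{-d}\Gamma(\cL')=0$. A nonzero permutation module has a nonzero trivial quotient, so Lemma~\ref{top} gives $\pi_kX=\sigma$. This proves (i), and shows that $\pi_kX=0$ in characteristic $0$.

In characteristic $0$, we now know that $\theta$ is an equivalence, so $\cZ\simeq\cZ'$ by Proposition~\ref{key}(ii). Since $\chi$ is an equivalence, Lemma~\ref{linear} applies to $f=Id_{\bX}$ and $g=\phi_X$. Together with~(\ref{coinduced}), it gives
\[ K^X\oplus\Gamma(\overline{\cZ})\simeq\Gamma(\cZ)=\Omega^k[\bX,\bX]_{\bC}\simeq K^X. \]
So $\Gamma(\overline{\cZ})=0$. By Proposition~\ref{postnikov}(ii), $\pi_iX$ is finite for all $i<k$.
\end{proof}

\noindent\textbf{Remark:} If $X$ is simply connected and its reduced integral homology is a $p$-group, then all its homotopy groups are finite $p$-groups. For such $X$, the equivalence~(\ref{huequiv}) holds over $\mathbb{F}_p$ for every $k$.
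\vspace{3mm}

\section{The Non-nilpotent Story}
\label{pisec}

Part of the obstruction survives with no hypothesis on the fundamental group. The following applies, for example, to closed oriented manifolds. For such manifolds and $k=1$, it is closely related to Tamanoi's formula~\cite{tam} expressing the bracket with a class of constant loops as a cap product.

\begin{prop}
Let $X$ be a finite complex of dimension $d$ with $H^d(X;K)\neq 0$. Suppose that the Hurewicz map $\pi_nX\rightarrow H_n(X;K)$ is nonzero for some $n\geq k$. Then $A_k(X;K)$ is not a retract of a $\C{k+2}$-algebra.
\label{hurewicz}
\end{prop}

\begin{proof}
Let $Q=\ZZ/p$ in characteristic $p$, and $Q=\ZZ$ in characteristic $0$. There is a map $f:X\rightarrow Y=K(Q,n)$ which is nonzero on $\pi_n$. Since $Y$ is a topological group, $x\mapsto K[\Omega^k_{f(x)}Y]$ is the constant system $E=K[K(Q,n-k)]$. Let $E'=\tau_{\leq n-k}E$ if $n>k$, and let $E'$ be the quotient of $K[Q]$ by the square of its augmentation ideal if $n=k$. Then $E'$ is Artinian, with augmentation ideal $\Sigma^{n-k}K$. Let $q:\cA\rightarrow E'$ be the resulting map.

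As $Y$ is $(k-1)$-connected, the proof of Proposition~\ref{key}(i) shows that $\phi_Y$ induces the biduality map of $E$. By (K2) and the naturality of $\phi$, $q$ factors through
\[ \cA_x\rightarrow D(K^X,x)\rightarrow D(K^Y,f(x)). \]
So $\Gamma(q)$ factors through $\chi$. If $A_k(X;K)$ were weakly commutative, then by Proposition~\ref{section} the image of $\pi_{\ast}\Gamma(q)$ would have dimension at most $\dim H^{\ast}(X;K)$.

However, this image contains the summand $H^{\ast}(X;K)$ coming from the unit, and it contains a further class. Choose a $d$-cell whose dual cochain is nonzero in $H^d(X;K)$, and let $x$ be its center. Sections vanishing outside this cell give a natural map $\Sigma^{-d}\cF_x\rightarrow\Gamma(\cF)$. By the choice of $f$, the augmentation ideal of $\cA_x$ maps onto that of $E'$ on $\pi_{n-k}$. So the image contains a nonzero element of the other summand $\pi_{\ast}\Gamma(\Sigma^{n-k}K)$.
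\end{proof}

Rationally, it is easy to see that Theorem~\ref{main} needs some hypothesis on $\pi_1X$. For $X=\mathbb{R}P^2$ and $k=3$, the system $\cA$ is concentrated in degree $0$, and $\pi_1X$ acts trivially on it. So $A_3(X;\QQ)$ is the ordinary commutative ring $\QQ[t,t^{-1}]$, although $\pi_3X=\ZZ$. To obtain an example which works for all coefficients, we use hyperbolic groups.

\begin{proof}[Proof of Theorem~\ref{example}]
Consider presentations with generators $a,b$ and $\lfloor 3^{L/4}\rfloor$ relators, chosen independently and uniformly among the reduced words of length $L$. This is Gromov's model at density $1/4$. With probability tending to $1$ as $L\rightarrow\infty$, the presentation complex $X$ is aspherical, and the group $G$ is hyperbolic, with boundary $\partial G$ the Menger curve. (The first two statements are due to Gromov and Ollivier, and the last to Dahmani, Guirardel and Przytycki; see~\cite[\S 1]{dgp}.) In particular, $G$ is infinite and torsion-free.

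For odd $L$, the group is also perfect with probability tending to $1$. Indeed, there are $3^{L-2}$ reduced words of length $L-1$ ending in $a$, so some $v\in\ZZ^2$ is the abelianization of at least $3^{L-2}/(2L)^2$ of them. Appending $a$, $b$ or $b^{-1}$ to these words gives three sets, each containing a fraction at least $1/(48L^2)$ of all reduced words of length $L$. With probability tending to $1$, each of the three contains a relator. The differences of the vectors $v+(1,0)$ and $v\pm(0,1)$ generate the lattice of vectors with even coordinate sum, and the vectors themselves have odd coordinate sum. So they generate $\ZZ^2$.

Fix $X$ with all these properties, and let $A=A_1(X;\Sph)$. By~(\ref{sections}), $\pi_iA=0$ for $i<-2$, and
\[ H_{-i}(A;\ZZ)=\bigoplus_{[g]}H^i(G;\ZZ[G/Z_g]), \]
where $[g]$ runs over conjugacy classes and $Z_g$ is the centralizer. We have the following lemmas.

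\begin{lemma}
For $g\neq 1$, the group $H^i(G;\ZZ[G/Z_g])$ is zero for $i\neq 2$, and free abelian for $i=2$.
\label{ends}
\end{lemma}

\begin{lemma}
Let $N$ be a wedge of copies of $S^{-2}$. Any $\C{2}$-ring spectrum with underlying spectrum $\Sph\vee N$, and with unit the first summand, is equivalent to the trivial square-zero extension of $\Sph$ by $N$.
\label{trivial}
\end{lemma}

Since $G$ is perfect and $X$ is $2$-dimensional, the class $g=1$ contributes $\ZZ$ for $i=0$, nothing for $i=1$, and a free abelian group for $i=2$. The unit of $A$ is split by $A\rightarrow\cA_x\rightarrow\Sph$. Given Lemma~\ref{ends}, the complementary summand is a bounded below spectrum whose homology is free and concentrated in degree $-2$, so it is a wedge of copies of $S^{-2}$. The theorem follows from Lemma~\ref{trivial}, since a trivial square-zero extension of $\Sph$ is an $E_{\infty}$-ring.
\end{proof}

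\begin{proof}[Proof of Lemma~\ref{ends}]
Since $G$ is torsion-free and hyperbolic, $Z=Z_g$ is infinite cyclic. Let $U$ be a Rips complex of $G$ with large parameter, on which $G$ acts freely and cocompactly. By Bestvina and Mess~\cite{bmess}, $\overline{U}=U\cup\partial G$ is a compact absolute retract in which $\partial G$ is a Z-set. A generator of $Z$ acts on $\overline{U}$ with north-south dynamics, with poles $e_{\pm}\in\partial G$. So $Z$ acts freely, properly and cocompactly on the contractible space $\overline{U}\setminus\{e_{\pm}\}$. Put
\[ Y=(\overline{U}\setminus\{e_{\pm}\})/Z,\qquad T=(\partial G\setminus\{e_{\pm}\})/Z. \]
Then $Y$ is a compact absolute neighborhood retract homotopy equivalent to $S^1$, and
\[ H^{\ast}(G;\ZZ[G/Z])\cong H^{\ast}_c(U/Z)\cong\check{H}^{\ast}(Y,T). \]

The Menger curve is locally path-connected, and remains connected when two points are removed. So $T$ is a compact, connected, locally path-connected metrizable space, and some loop in $T$ generates $\pi_1Y$. Therefore restriction from $Y$ to $T$ is an isomorphism on $\check{H}^0$, and a split injection on $\check{H}^1$. It follows that $\check{H}^i(Y,T)=0$ for $i\leq 1$, and that $\check{H}^2(Y,T)$ is a summand of $\check{H}^1(T)=[T,S^1]$. The last group is countable, and embeds in $Hom(\pi_1T,\ZZ)$ by the lifting criterion for coverings. By Specker's theorem, a countable subgroup of a product of copies of $\ZZ$ is free. Finally, the groups vanish for $i>2$ because $X$ is $2$-dimensional.
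\end{proof}

\begin{proof}[Proof of Lemma~\ref{trivial}]
Let $A$ be the given ring and $T$ the trivial square-zero extension. Give $T$ an auxiliary weight grading, with $N$ in weight $1$. We build $T$ from cells, one weight at a time. Write $\mathbb{P}$ for the free $\C{2}$-algebra functor, and let $T_1=\mathbb{P}(N)$. Suppose that $T_{n-1}\rightarrow T$ is an equivalence in weights $<n$, and let $Q_n$ be its cofiber in weight $n$. Define $T_n$ as the pushout of graded $\C{2}$-algebras
\[ \Sph\longleftarrow\mathbb{P}(\Sigma^{-1}Q_n)\longrightarrow T_{n-1}. \]
Then $T_n\rightarrow T$ is an equivalence in weights $\leq n$. So $T=\colim_nT_n$, and $Q_n$ is the weight $n$ part of the derived indecomposables of $T$.

The double suspension of the derived indecomposables of an augmented $\C{2}$-algebra is its reduced double bar construction (\cite{bm}; see~\cite[\S 13]{gkrw} for the graded setting). The weight $n$ part of $\Ba\,T$ is $(\Sigma N)^{\wedge n}$, a wedge of spheres of dimension $-n$. So in weight $n$, the $j$-th quotient of the skeletal filtration of $\Ba(\Ba\,T)$ is a wedge of spheres of dimension $j-n$, and it vanishes unless $1\leq j\leq n$. Hence $\Sigma^{-1}Q_n$ has a finite filtration whose quotients are wedges of spheres of dimensions $\leq-3$.

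Since $\pi_iA=0$ for $i\leq-3$, every map $\Sigma^{-1}Q_n\rightarrow A$ is null. Forgetting the weights preserves free algebras and colimits. So the map $T_1\rightarrow A$ given by the inclusion of $N$ extends successively over all the $T_n$. The resulting map of $\C{2}$-algebras $T\rightarrow A$ is the identity on $\Sph$ and on $N$, so it is an equivalence.
\end{proof}

\end{document}
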